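# A short construction of the Ginibre and Dyson infinite-particle diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Osada's theorem that the infinite systems of logarithmically interacting Brownian particles associated with the Ginibre and sine$_\beta$ processes ($\beta=1,2,4$) have solutions forming a diffusion. We take a limit of stationary finite systems, select solutions that minimise one lower semicontinuous cost, and recover the particles from linear statistics. No Dirichlet forms, capacities, Palm measures or logarithmic derivatives are used.

## 1. The theorem

Let $\Gamma$ be the Polish space of locally finite configurations in $\mathbb R^d$, with multiplicities allowed and with the vague topology. A configuration is *simple* if it has no multiple point. Write $\xi(f)=\sum_{y\in\xi}f(y)$, and $\mathfrak u(\mathbf x)=\sum_i\delta_{x_i}$ for $\mathbf x\in(\mathbb R^d)^{\mathbb N}$. We regard $\mathbb R\subset\mathbb R^2=\mathbb C$ and treat two models together.

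* **Ginibre:** $d=2$, $\beta=2$, $\kappa=1$, and $\mu$ is the determinantal process with kernel $\pi^{-1}e^{x\bar y-|x|^2/2-|y|^2/2}$.
* **Dyson:** $d=1$, $\beta\in\{1,2,4\}$, $\kappa=0$, and $\mu$ is the sine$_\beta$ process of density one.

**Theorem** (Osada [1, Theorems 2.1–2.5]). *There is a Borel set $S$ of simple infinite configurations with $\mu(S)=1$, and a Borel family $(\mathbf P_{\mathbf x})_{\mathbf x\in\mathfrak u^{-1}(S)}$ of laws of continuous processes $\mathbf X=(X^i)_{i\in\mathbb N}$, with the following properties.*

*(a) $\mathbf P_{\mathbf x}$-almost surely, $\mathbf X_0=\mathbf x$ and $\mathfrak u(\mathbf X_t)\in S$ for all $t\ge0$. In particular, particles neither collide nor explode.*

*(b) Under each $\mathbf P_{\mathbf x}$ there are independent $d$-dimensional Brownian motions $B^i$ for which both of the following systems hold:*

$$dX^i_t=dB^i_t+\frac\beta2\lim_{r\to\infty}\sum_{j\ne i,\ |X^i_t-X^j_t|<r}\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|^2}\,dt,\tag{1}$$

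$$dX^i_t=dB^i_t-\kappa X^i_t\,dt+\frac\beta2\lim_{r\to\infty}\sum_{j\ne i,\ |X^j_t|<r}\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|^2}\,dt.\tag{2}$$

*(c) The family $(\mathbf P_{\mathbf x})$ is strong Markov.*

We prove that the limits exist pointwise, as $r\to\infty$ through the reals, almost surely for almost every $t$. So "$<r$" may be replaced by "$\le r$". In [1] the limits are taken in $L^p_{\rm loc}$ of the Campbell measure. By Lemma 2, our drift is a version of that limit.

### Previous proofs

The proof in [1] computes the logarithmic derivative of $\mu$. It then applies Fukushima's decomposition to a consistent sequence of quasi-regular Dirichlet forms, one for each number of labelled particles. It imports the quasi-Gibbs property from [2], consistency and non-explosion from [3], and a capacity estimate for collisions from [4].

The most streamlined version of this route that I know is due to S. Osada [5]. It dispenses with the quasi-Gibbs and non-collision inputs, but keeps the logarithmic derivative, the sequence of forms and their consistency.

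Kawamoto and Osada [6] show that limit points of finite systems solve the equations. Such a limit does not by itself give (c). For $d=1$ and all $\beta\ge1$, Tsai [7] proves strong existence and pathwise uniqueness, using a monotonicity of gaps that is specific to the line. Strong solutions and general Coulomb gases are treated in [8, 9], building on Dirichlet forms.

### What is new

The contribution is a simpler proof of the whole theorem, covering both models at once. It rests on three observations.

1. The conditionally convergent part of the drift reduces to the two sums $\sum1/y$ and $\sum1/y^2$. One variance bound for them yields a stationary solution of the unlabelled martingale problem.
2. Every nonnegative $\mu$-integrable function lies below a lower semicontinuous $\mu$-integrable one. All equilibrium estimates therefore fit into a single cost $V$. Solutions of bounded cost are compact, and minimising the cost gives both an invariant state space and the strong Markov property.
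3. In equilibrium the drift grows at most linearly in space. Itô's formula and Gronwall's lemma then label every solution of finite cost.

Several techniques are borrowed. The selection scheme is Krylov's [10], [11, Ch. 12], and starting it with a distinguished functional appears in [12]. For limits of stationary systems see [6, 13], and for $L^1$ approximation of coefficients see [14]. Symmetrising the singular drift and McKean's non-collision argument are classical. The Ginibre variance computation is in the spirit of [15].

We do not reprove the abstract Dirichlet-form criteria [1, Theorems 2.6–2.7], which are the tools this proof replaces. We also obtain a $\mu$-reversible solution, but we do not prove uniqueness or identify it with the selected diffusion. Neither is asserted in [1, Theorems 2.1–2.5].

## 2. Classical inputs

Besides textbook stochastic calculus [16], we use one fact about measurability [17, Theorem 18.18].

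**(M)** *A Borel subset of a product of two Polish spaces whose sections are compact has a Borel projection and admits a Borel selection.*

We also use the explicit formulas for two finite ensembles [18, 19].

For $d=2$, let $\mu_N$ be the law of $N$ points with density $p_N\propto\prod_{i<j}|x_i-x_j|^2e^{-\sum|x_i|^2}$. It is determinantal with kernel $\sum_{n<N}\varphi_n(x)\overline{\varphi_n(y)}$, where the functions $\varphi_n(y)=y^ne^{-|y|^2/2}/\sqrt{\pi n!}$, $n\ge0$, are orthonormal.

For $d=1$ and even $N\ge4$, take $N$ points on $\mathbb R/N\mathbb Z$ with density $p_N\propto\prod_{i<j}|\sin(\pi(x_i-x_j)/N)|^\beta$. Let $\mu_N$ be the law of their periodic extension to $\mathbb R$. Put $s_N(u)=\sin(\pi u)/(N\sin(\pi u/N))$ and $I_N(u)=\int_0^us_N$. Within one period, the correlation functions are the determinants (quaternion determinants for $\beta=1,4$) of $[K(x_i-x_j)]$. For $\beta=2,1,4$ respectively, $K(u)$ is

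$$s_N(u),\qquad\begin{pmatrix}s_N&s_N'\\ I_N-\frac12\operatorname{sgn}&s_N\end{pmatrix}(u),\qquad\begin{pmatrix}s_{2N}&s_{2N}'\\ I_{2N}&s_{2N}\end{pmatrix}(2u).$$

In both models the kernels are uniformly bounded and converge locally uniformly to the kernel defining $\mu_\infty:=\mu$. Moreover, $|s_N|+|s_N'|\le C/(1+|u|)$ and $|I_N|\le C$ for $|u|\le N/2$. This gives the following standard facts. Here $\rho^N_n$ denotes the $n$-point function, and constants never depend on $N\le\infty$.

**(E1)** $\mu_N\to\mu$ weakly. The law $\mu$ is translation invariant and carried by simple infinite configurations, and $\rho_2^\infty(x,y)\le C|x-y|$.

**(E2)** Each moment of the number of points in a unit ball is bounded, uniformly in the centre. Also $\rho_2^N(x,y)\le C$ for $|x-y|<N$.

**(E3)** For $d=1$ we have $\rho_1^N=1$, and $|\rho_2^N(x,y)-1|\le C/(1+\operatorname{dist}(x-y,N\mathbb Z))$ for $|x-y|<N$. When $N=\infty$, read $N\mathbb Z$ as $\{0\}$.

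**(E4)** For $d=2$, if $|f|\le1$ and $f$ vanishes off a bounded set of area $a\ge1$, then $\|\xi(f)-\mathbb E\xi(f)\|_{L^q(\mu)}\le C_q\sqrt a$ for every $q<\infty$.

To see (E4), let $\Pi$ be the projection with the Ginibre kernel. For real, bounded, compactly supported $h$,
$$\mathbb Ee^{\xi(h)}=\det(I+\Pi(e^h-1)\Pi)\le\exp\Big(\pi^{-1}\!\int(e^h-1)\Big),$$
because $0\le1+\lambda\le e^\lambda$ for each eigenvalue $\lambda$ of $\Pi(e^h-1)\Pi$. Apply this with $h=\pm\operatorname{Re}f/\sqrt a$ and $h=\pm\operatorname{Im}f/\sqrt a$, and use $e^h-1-h\le h^2$.

Finally we use the finite dynamics; see [20] for the plane and [21, 22] for the circle.

**(E5)** For $N<\infty$, the equation $dX=dB+\frac12\nabla\log p_N(X)\,dt$ has a global non-colliding solution that is stationary and reversible with density $p_N$.

## 3. The drift in equilibrium

For $k=1,2$ and $2\le r\le r'<\infty$, put $T_k(r,r')=\sum_{y\in\xi,\ r\le|y|<r'}y^{-k}$.

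**Lemma 1.** *For all $N\le\infty$, $\ \|T_k(r,r')\|_{L^2(\mu_N)}\le Cr^{-1/3}$.*

*Proof for $d=1$.* For $k=2$, use (E2) and Minkowski's inequality. For $k=1$, (E3) shows that the number of points in an interval of length $u$ has variance at most $Cu\log(2+u)$. (If $u>N$, first discard whole periods.) So $D(u)=\xi((0,u))-\xi((-u,0))$ satisfies $\|D(u)\|_2\le Cu^{2/3}$ for $u\ge2$. The bound follows from
$$T_1(r,r')=\frac{D(r')}{r'}-\frac{D(r)}r+\int_r^{r'}\frac{D(u)}{u^2}\,du.$$

*Proof for $d=2$.* Let $f(y)=y^{-k}1_{\{r\le|y|<r'\}}$. By rotation invariance $\xi(f)$ has mean zero, so the determinantal variance formula gives
$$\mathbb E|\xi(f)|^2=\sum_{n<N}\|f\varphi_n\|^2-\sum_{m,n<N}|(f\varphi_n,\varphi_m)|^2.$$
For $k=2$, the first sum is at most $\pi^{-1}\int|f|^2\le r^{-2}$.

For $k=1$, use $\varphi_n/y=\varphi_{n-1}/\sqrt n$ and keep only the terms $m=n-1$ of the second sum. With $q_n(r)=\int_{|y|<r}|\varphi_{n-1}|^2$ and $\alpha_n=q_n(r')-q_n(r)$, we get
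$$\mathbb E|\xi(f)|^2\le r^{-2}+\sum_{n\ge1}\frac{\alpha_n(1-\alpha_n)}n\le r^{-2}+\sum_{s\in\{r,r'\}}\sum_{n\ge1}\frac{q_n(s)(1-q_n(s))}n.$$
Now $q_n(s)$ is the probability that a Gamma variable with mean and variance $n$ is less than $s^2$. By Chebyshev's inequality, the inner sum is at most $\sum_n\min\{1/n,(n-s^2)^{-2}\}\le C/s$. ∎

Since $\sum_nn^{-4/3}<\infty$, the limit $T_k(r,\infty)=\lim_nT_k(r,n^2)$ exists $\mu_N$-almost surely. Put
$$\Phi_r=|T_1(r,\infty)|+|T_2(r,\infty)|+\sum_{|y|\ge r}|y|^{-3},$$
with $\Phi_r=\infty$ if a limit fails to exist. Then
$$\|\Phi_r\|_{L^2(\mu_N)}\le Cr^{-1/3},\qquad\Phi_2\in L^3(\mu).\tag{3}$$
Indeed, the last sum has $L^q$ norm $O(1/r)$ by (E2). Under $\mu$ we also have $\|T_k(r,2r)\|_4\le C$, by (E2) if $d=1$ and by (E4) if $d=2$. Interpolation with Lemma 1 gives $\|T_k(r,2r)\|_3\le Cr^{-1/9}$, which is summable over dyadic $r$.

When $\Phi_2(\xi)<\infty$, define
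$$b_r(x,\xi)=-\kappa x+\frac\beta2\sum_{y\in\xi,\ y\ne x,\ |y|<r}\frac{x-y}{|x-y|^2},\qquad b=\lim_nb_{n^2}.$$
Otherwise define $b_r$ by the same formula and put $b=0$. The summand is the complex conjugate of
$$\frac1{x-y}=-\frac1y-\frac x{y^2}+\frac{x^2}{y^2(x-y)}.$$
This identity shows that the limit exists and that, for $K\ge1$,
$$|b-b_r|+|\nabla_x(b-b_r)|\le C_K\Phi_r\qquad(|x|\le K,\ r\ge2K).\tag{4}$$

**Lemma 2 (moving the centre).** *There is a Borel set $G$ of simple configurations with $\mu(G)=1$ such that, for all $\xi\in G$ and $x,c\in\mathbb R^d$,*
$$b(x,\xi)=-\kappa(x-c)+\frac\beta2\lim_{r\to\infty}\sum_{y\ne x,\ |y-c|<r}\frac{x-y}{|x-y|^2}.\tag{5}$$

*Proof.* Fix an integer $K$. Let $|x|,|c|\le K$ and $n^2\le r\le(n+1)^2$, with $n$ large. The balls $\{|y-c|<r\}$ and $\{|y|<n^2\}$ differ only within the shell $H_n=\{n^2-K\le|y|\le(n+1)^2+K\}$. By (E2), $\|\xi(H_n)\|_2\le Cn^{2d-1}$, so $\xi(H_n)=o(n^{2d})$ almost surely. On $H_n$ we have $1/(x-y)=-1/y+O(n^{-4})$. It therefore suffices to prove that, almost surely and uniformly in $(c,r)$,
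$$Z_n(c,r):=\sum_{y\in\xi\cap H_n}\frac{1_{\{|y-c|<r\}}-1_{\{|y|<n^2\}}}y\longrightarrow\kappa\bar c.$$

For $d=1$ this holds because $|Z_n|\le Cn^{-2}\xi(H_n)$.

For $d=2$, Newton's theorem for a uniform disc gives $\mathbb EZ_n=\pi^{-1}\int_{|y-c|<r}y^{-1}dy=\bar c$. By (E4), $\|Z_n-\bar c\|_{12}\le Cn^{-1/2}$. Take a $(1/n)$-net of the parameters $(c,r)$ with $O(n^4)$ points. Replacing $(c,r)$ by the nearest net point $(c',r')$ changes $Z_n$ by at most
$$Cn^{-2}\,\xi\big(\{y:\ \big||y-c'|-r'\big|\le2/n\}\big).$$
This annulus has area $O(n)$, so by (E4) the displayed quantity has $L^{12}$ norm $O(1/n)$. Summing over the net gives $\mathbb E\sup_{c,r}|Z_n-\bar c|^{12}\le Cn^4n^{-6}$, which is summable in $n$. ∎

Put
$$w(x)=(1+|x|^2)^{-3/2},\qquad W(\xi)=\xi(w),\qquad A(\xi)=\sup_{x\in\xi}\frac{|b(x,\xi)|}{1+|x|},$$
with $A=0$ on the empty configuration.

**Lemma 3 (linear growth).** *$(1+A)(1+W)\in L^1(\mu)$.*

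*Proof.* Let $p=d+\frac12$, and for $z\in\mathbb Z^d$ let $A_z=\max_{x\in\xi,\,|x-z|\le1}|b(x,\xi)|$. Let $\delta$ be the least distance between two points of $\xi$ in $\{|y|<2\}$. By (4),
$$A_0\le C\big(1+\Phi_2+\xi(\{|y|<2\})/\delta\big).$$
By (E1), $\mu(\delta<\varepsilon)\le C\varepsilon^{d+1}$. Hence $A_0\in L^p$ by (3), (E2) and Hölder's inequality.

Formula (5) with $c=x$ is translation invariant, so all $A_z$ have the same law. Since $p>d$,
$$\mathbb EA^p\le C\sum_z(1+|z|)^{-p}\,\mathbb EA_0^p<\infty.$$
Finally, $W$ has all moments by (E2). ∎

## 4. A stationary unlabelled solution

Let $\Omega=C([0,\infty),\Gamma)$, with coordinate process $\xi_t$ and right-continuous natural filtration $(\mathcal F_t)$. For a law $P$ on $\Omega$, define a probability measure on $\Gamma$ by
$$\nu_P(g)=\mathbb E_P\int_0^\infty e^{-t}g(\xi_t)\,dt.$$

Fix a smooth, radially nonincreasing function $\chi$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For an open ball $U$ with rational centre $c$ and rational radius $r$, put $\chi_U(x)=\chi((x-c)/r)$. Let $\mathcal D\subset C_c^\infty(\mathbb R^d)$ be the countable $\mathbb Q$-vector space spanned by the functions $w\chi_U$ and the products of the $\chi_U$ with monomials. The map $\xi\mapsto(\xi(f))_{f\in\mathcal D}$ is a homeomorphism of $\Gamma$ onto a closed subset of $\mathbb R^{\mathcal D}$, because these statistics bound the local masses and determine $\xi$.

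Define
$$\ell_f(\xi)=\sum_{x\in\xi}\Big(\tfrac12\Delta f(x)+b(x,\xi)\cdot\nabla f(x)\Big),\qquad h_f(\xi)=e^{\mathrm i\xi(f)}\Big(\mathrm i\ell_f(\xi)-\tfrac12\xi(|\nabla f|^2)\Big).$$
Call $P$ a **solution** if, for every $f\in\mathcal D$, we have $\nu_P(|h_f|)<\infty$ and
$$\widehat M^f_t=e^{\mathrm i\xi_t(f)}-e^{\mathrm i\xi_0(f)}-\int_0^th_f(\xi_s)\,ds$$
is a martingale. Apply Itô's formula to the exponential and to its local inverses. It shows that this martingale property is equivalent to
$$M^f_t=\xi_t(f)-\xi_0(f)-\int_0^t\ell_f(\xi_s)\,ds\tag{6}$$
being a continuous local martingale with bracket $\int_0^t\xi_s(|\nabla f|^2)\,ds$. By polarisation, a solution satisfies
$$d\langle M^f,M^g\rangle_t=\xi_t(\nabla f\cdot\nabla g)\,dt.\tag{7}$$

**Lemma 4 (compactness).** *Let $P_n$ be laws on $\Omega$ with tight initial distributions, such that each $\widehat M^f$ is a $P_n$-martingale for large $n$. Suppose that for every $f\in\mathcal D$ and $\varepsilon>0$ there is a bounded continuous $g$ with $\nu(|h_f-g|)\le\varepsilon$, both for $\nu=\nu_{P_n}$ with $n$ large and for every weak limit point $\nu$ of $(\nu_{P_n})$. Then $(P_n)$ is tight and its limit points are solutions.*

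*Proof.* For $s\le t\le T$,
$$\int_s^t|h_f|(\xi_u)\,du\le(t-s)\|g\|_\infty+\int_0^T|h_f-g|(\xi_u)\,du.$$
For large $n$ the last term has mean at most $e^T\varepsilon$. Since $|\ell_f|\le|h_f|$ and $\xi(|\nabla f|^2)\le2|h_f|$, the drift and the bracket in (6) are tight as continuous processes. So is $M^f$, being a Brownian motion run with that bracket. Thus every coordinate $\xi_\cdot(f)$ is tight, and so is $(P_n)$.

Let $P$ be a limit point, and let $\Psi$ be a continuous function of the path up to time $s$ with $|\Psi|\le1$. Replacing $h_f$ by $g$ makes $(\widehat M^f_t-\widehat M^f_s)\Psi$ bounded and continuous on $\Omega$. It changes the expectation by at most $e^t\varepsilon$, under $P$ and under $P_n$ for large $n$. Hence $|\mathbb E_P[(\widehat M^f_t-\widehat M^f_s)\Psi]|\le2e^t\varepsilon$ for every $\varepsilon>0$. ∎

**Proposition 5.** *There is a stationary, reversible solution $P_*$ with one-time marginal $\mu$.*

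*Proof.* Let $P_N$ be the law of the configuration in (E5), periodically extended if $d=1$. Then $\nu_{P_N}=\mu_N\to\mu$. The drift of a particle at $x$ is exactly $b(x,\xi)$. For $d=2$ this is immediate. For $d=1$ it follows from
$$\frac\pi N\cot\frac{\pi u}N=\lim_{m\to\infty}\sum_{|k|\le m}\frac1{u+kN}.$$
By Itô's formula, (6) holds with the required bracket once $N$ exceeds the diameter of $\operatorname{supp}f$.

It remains to approximate $h_f$ in $L^1(\mu_N)$, uniformly for large $N\le\infty$. First replace $b$ by $b_r$, with $r$ large. By (3), (4) and (E2), the error is at most $C_fr^{-1/3}$. After symmetrisation, the interaction term of $\ell_f$ becomes $\sum_{x\ne y}k(x,y)$, where
$$k(x,y)=\frac\beta4\,\frac{(\nabla f(x)-\nabla f(y))\cdot(x-y)}{|x-y|^2}\,1_{\{|x|,|y|<r\}}$$
is bounded.

Next replace $k$ by a continuous function, compactly supported in $\{|x|,|y|<r,\ x\ne y\}$ and close to $k$ in $L^1(dx\,dy)$. For $N>2r$ the error is uniformly small, since $\rho_2^N\le C$.

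The resulting approximation of $h_f$ is continuous on $\Gamma$ and, by (E2), bounded in $L^2(\mu_N)$. Truncating it gives the function $g$ of Lemma 4. Any limit point $P_*$ of $(P_N)$ has the stated properties. ∎

## 5. Selecting a diffusion

### The cost

Enumerate $\mathcal D=\{f_1,f_2,\dots\}$. Choose bounded continuous $g_{jm}$ with $\mu(|h_{f_j}-g_{jm}|)\le2^{-j}4^{-m}$. By (3) and Lemmas 2 and 3, the function
$$V_0=\infty\cdot1_{G^c}+\Phi_2+(1+A)(1+W)+\sum_{j,m\ge1}2^m|h_{f_j}-g_{jm}|$$
is $\mu$-integrable. By outer regularity, choose open sets $O_n\supset\{V_0>n\}$ with $\mu(O_n)\le\mu(V_0>n)+2^{-n}$. Then
$$V=\sum_{n\ge0}1_{O_n}$$
is lower semicontinuous and $\mu$-integrable, and $V\ge V_0$.

The **cost** of $P$ is $J_0(P)=\nu_P(V)$. It is lower semicontinuous in $P$, and $J_0(P_*)<\infty$. Let $\mathcal C(\eta)$ be the set of solutions of finite cost starting from $\eta$. Put
$$v(\eta)=\inf_{P\in\mathcal C(\eta)}J_0(P),\qquad\Gamma_0=\{v<\infty\}.$$
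Since $|h_{f_j}-g_{jm}|\le2^{-m}V$, Lemma 4 gives the following.

**(K)** *If $\eta_n\to\eta$, $P_n\in\mathcal C(\eta_n)$ and $J_0(P_n)\le c<\infty$, then a subsequence of $(P_n)$ converges to some $P\in\mathcal C(\eta)$ with $J_0(P)\le c$.*

In particular, the infimum $v$ is attained on $\Gamma_0$, and $v$ is lower semicontinuous.

### Conditioning and concatenation

Let $P$ be a solution of finite cost and $\tau$ a bounded stopping time. Let $P^\omega$ be the conditional law of $\xi_{\tau+\cdot}$ given $\mathcal F_\tau$. Then
$$P^\omega\in\mathcal C(\xi_\tau)\quad\text{almost surely.}\tag{8}$$
Its cost is finite because $\mathbb E[e^{-\tau}J_0(P^\omega)]\le J_0(P)$. Its martingale property amounts to countably many identities, each of which holds almost surely by optional stopping.

Conversely, follow $P$ up to $\tau$ and continue with a measurably chosen law in $\mathcal C(\xi_\tau)$. If the resulting law has finite cost, it is a solution. Indeed, on the concatenation of $\omega$ and $\omega'$, the process $\widehat M^f_t$ equals
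$$\widehat M^f_{t\wedge\tau}(\omega)+\widehat M^f_{(t-\tau)^+}(\omega').$$
Test its increment over $[s,t]$ against a bounded function of the concatenated path up to $s$. The first term contributes only on $\{\tau>s\}$, and contributes zero by optional stopping. The second contributes zero for each fixed $\omega$.

**Proposition 6.** *We have $\mu(\Gamma_0)=1$, and every solution of finite cost stays in $\Gamma_0$ at all times, almost surely. Moreover, there is a strong Markov Borel family $Q_\eta\in\mathcal C(\eta)$, $\eta\in\Gamma_0$.*

*Proof.* Applying (8) to $P_*$ at $\tau=0$ gives $\mu(\Gamma_0)=1$. For any solution of finite cost, (8) gives
$$e^{-t}v(\xi_t)\le\mathbb E\Big[\int_0^\infty e^{-s}V(\xi_s)\,ds\ \Big|\ \mathcal F_t\Big]$$
almost surely for all rational $t$. By Doob's inequality, the right side is almost surely bounded over rational $t$. Since $v$ is lower semicontinuous and paths are continuous, $v(\xi_t)<\infty$ for all $t$.

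Choose a countable measure-determining family of real bounded continuous functions on $\Gamma$. Let $(\lambda_n,\psi_n)_{n\ge1}$ enumerate all pairs consisting of a positive integer and such a function, and put $(\lambda_0,\psi_0)=(1,V)$. Define
$$J_n(P)=\mathbb E_P\int_0^\infty e^{-\lambda_nt}\psi_n(\xi_t)\,dt.$$
For $\eta\in\Gamma_0$, put $\mathcal C_{-1}(\eta)=\mathcal C(\eta)$, and let $\mathcal C_n(\eta)$ be the set of minimisers of $J_n$ in $\mathcal C_{n-1}(\eta)$. For $n\ge0$ these sets are nonempty and compact, by (K) and the continuity of $J_1,J_2,\dots$.

Their graphs $\{(\eta,P):P\in\mathcal C_n(\eta)\}$ are Borel. For $n=0$, the graph of $\mathcal C$ is a countable union of closed sets by (K), and $J_0$ and $v$ are Borel. Inductively, the sets $\{\eta:\min_{\mathcal C_{n-1}(\eta)}J_n\le c\}$ are Borel by (M), so the next graph is Borel. By (M) again, there is a Borel choice $Q_\eta\in\bigcap_n\mathcal C_n(\eta)$.

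Let $P=Q_\eta$ and let $\tau$ be a bounded stopping time. Let $P'$ follow $P$ up to $\tau$ and $Q_{\xi_\tau}$ afterwards. Then
$$J_n(P)-J_n(P')=\mathbb E_P\Big[e^{-\lambda_n\tau}\big(J_n(P^\omega)-J_n(Q_{\xi_\tau})\big)\Big].\tag{9}$$
For $n=0$ the integrand is nonnegative by (8). So $P'$ has finite cost and belongs to $\mathcal C(\eta)$.

Suppose that $P'\in\mathcal C_{n-1}(\eta)$ and $P^\omega\in\mathcal C_{n-1}(\xi_\tau)$ almost surely, as we now know for $n=0$. Then the left side of (9) is nonpositive and the integrand is nonnegative, so both vanish. This proves the same two statements with $n$ in place of $n-1$.

Thus $J_n(P^\omega)=J_n(Q_{\xi_\tau})$ for all $n$, almost surely. A bounded continuous function of $t$ is determined by its Laplace transform at the positive integers. Hence $P^\omega$ and $Q_{\xi_\tau}$ have the same one-time marginals. Iterating at the stopping times $\tau+t$ gives $P^\omega=Q_{\xi_\tau}$. Unbounded stopping times follow by truncation. ∎

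## 6. Recovering the particles

Let $S$ be the set of simple infinite configurations $\eta\in\Gamma_0$ with $W(\eta)<\infty$. It is Borel, and $\mu(S)=1$.

**Proposition 7.** *Let $\eta=\mathfrak u(\mathbf x)\in S$ and $P\in\mathcal C(\eta)$. Almost surely, $\xi_t\in S$ for all $t$, and $\xi_t=\sum_i\delta_{X^i_t}$ for unique continuous paths with $X^i_0=x_i$. These paths are adapted Borel functions of $(\mathbf x,\xi)$, and*
$$X^i_t=x_i+B^i_t+\int_0^tb(X^i_s,\xi_s)\,ds\tag{10}$$
*for independent $(\mathcal F_t)$-Brownian motions $B^i$.*

*Proof.* Since the cost is finite, $V(\xi_t)$ is almost surely locally integrable in $t$. In particular, $\xi_t\in G$ for almost every $t$.

For a rational ball $U$, let $2U$ be the closed concentric ball of twice the radius. By vague continuity, the set of times
$$\mathcal T(U,m)=\{t:\xi_t(U)=\xi_t(2U)=m\}$$
is open in $[0,\infty)$. If $y$ has multiplicity $m$ in $\xi_t$, then $t\in\mathcal T(U,m)$ for some $U\ni y$.

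**Step 1: no collisions.** Fix $U$ and $m\ge2$, and consider the continuous semimartingale
$$R_t=\xi_t(|x|^2\chi_U)-\tfrac1m|\xi_t(x\chi_U)|^2.$$
On $\mathcal T(U,m)$ it equals $\sum_j|y_j-y_*|^2$, where $y_1,\dots,y_m$ are the points in $U$ and $y_*$ is their mean. By (6), (7) and Itô's formula, on this set
$$dR=dM+\Big((m-1)d+2\sum_j(y_j-y_*)\cdot b(y_j,\xi_t)\Big)dt,\qquad d\langle M\rangle=4R\,dt.$$

For almost every $t$ the $y_j$ are distinct, and their mutual repulsion contributes exactly $\beta m(m-1)/2$ to the drift of $R$. The rest of $b$ is a vector field $F$ on $U$. By (4), its Lipschitz constant is at most $C_U(1+W+\Phi_2)\le C_UV$. Since $\sum_j(y_j-y_*)=0$, we may subtract $F(y_*)$, so $F$ contributes at least $-2C_UVR$. As $d+\beta\ge2$, the drift of $R$ is at least $2-2C_UVR$. Therefore, while $t\in\mathcal T(U,m)$ and $R_t>0$,
$$d\log R\ge R^{-1}dM-2C_UV(\xi_t)\,dt.$$

Start at a rational time $s\in\mathcal T(U,m)$ with $R_s>0$. If $R$ reached zero before $t$ left $\mathcal T(U,m)$, then $\int_s^tR^{-1}dM$ would tend to $-\infty$. This has probability zero, because the integral is a time-changed Brownian motion.

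Now suppose a collision occurs at a time $t>0$. Then $R_t=0$ and $(t-\varepsilon,t]\subset\mathcal T(U,m)$ for some $U$, $m\ge2$ and $\varepsilon>0$. On that interval $R>0$ almost everywhere, hence at some rational time by continuity. So one of the countably many null events above occurs. Thus, almost surely, every $\xi_t$ is simple.

**Step 2: the equation and non-explosion.** On $\mathcal T(U,1)$, the only particle in $2U$ has position $\xi_t(x\chi_U)$, which is continuous in $t$. So the closed set $\{(t,y):y\in\xi_t\}$ is locally the graph of a continuous function of $t$.

It follows that each $x_i$ extends to a unique maximal continuous path $X^i_t\in\xi_t$, $t<\zeta_i$, and that distinct paths never meet. If $\zeta_i<\infty$, then $|X^i_t|\to\infty$ as $t\uparrow\zeta_i$, since the local graph through any finite limit point would extend the path.

For each $t$, the event $\{\zeta_i>t\}$ and the path $X^i|_{[0,t]}$ are Borel functions of $(x_i,\xi|_{[0,t]})$. To see this, apply (M) to the conditions "$\xi_s$ is simple, $\gamma_0=x_i$ and $\gamma_s\in\xi_s$ for $s\le t$", which have at most one continuous solution $\gamma$. In particular, $\zeta_i$ is a stopping time and $X^i$ is adapted.

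Enumerate the rational balls as $U_1,U_2,\dots$, and write $M^{(k)}$ for the vector local martingale $M^{x\chi_{U_k}}$. The open sets
$$\mathcal T_{ik}=\{t<\zeta_i:\ t\in\mathcal T(U_k,1),\ X^i_t\in U_k\}$$
cover $[0,\zeta_i)$. Define
$$B^i_t=\sum_k\int_0^t1_{\mathcal T_{ik}\setminus\bigcup_{l<k}\mathcal T_{il}}(s)\,dM^{(k)}_s.$$
By (7), this orthogonal series converges in $L^2$ to a continuous martingale, and $\langle B^i,B^j\rangle_t=\delta_{ij}(t\wedge\zeta_i)\,\mathrm{Id}$.

On $\mathcal T_{ik}$, the bracket of $B^i-M^{(k)}$ is locally constant by (7), so $B^i-M^{(k)}$ is locally constant. By (6), so is $X^i-\int_0^\cdot b(X^i_s,\xi_s)\,ds-M^{(k)}$. The difference of the two sides of (10) is therefore locally constant on $[0,\zeta_i)$, hence zero.

We have $|b(X^i_t,\xi_t)|\le A(\xi_t)(1+|X^i_t|)$, and $A(\xi_t)$ is locally integrable. By Gronwall's lemma, $X^i$ is bounded on $[0,\zeta_i\wedge T)$ for every $T$. Hence $\zeta_i=\infty$. By Lévy's theorem, the $B^i$ are independent Brownian motions.

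**Step 3: no particle arrives from infinity.** The functions $w_n=w\chi(\cdot/n)\in\mathcal D$ increase to $w$ and satisfy
$$|\Delta w_n|+(1+|x|)|\nabla w_n|\le Cw.$$
The same bound holds for $w$. Since $(1+A)W\le V$, dominated convergence shows that the drifts in (6) for $w_n$ converge locally uniformly. It also shows that $\langle M^{w_n}-M^{w_m}\rangle_T\to0$ as $n,m\to\infty$. By monotone convergence, $W(\xi_t)$ is therefore finite for all $t$, and is a continuous semimartingale with drift $\ell_w(\xi_t)$.

By (10), the nonnegative process
$$W^n_t=W(\xi_t)-\sum_{i\le n}w(X^i_t)$$
has drift $\sum(\frac12\Delta w+b\cdot\nabla w)(y)$, where the sum is over the points of $\xi_t$ other than $X^1_t,\dots,X^n_t$. This drift is at most $C(1+A(\xi_t))W^n_t$. Put $L_t=C\int_0^t(1+A(\xi_s))\,ds$. Then $e^{-L_t}W^n_t$ is a nonnegative supermartingale, so
$$P\Big(\sup_te^{-L_t}W^n_t>\varepsilon\Big)\le\varepsilon^{-1}\sum_{i>n}w(x_i)\longrightarrow0\qquad(n\to\infty).$$
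Thus $W(\xi_t)=\sum_iw(X^i_t)$ for all $t$, almost surely. As $w>0$, the paths $X^i$ exhaust $\xi_t$.

Every $\xi_t$ is now simple and infinite with $W(\xi_t)<\infty$, and it lies in $\Gamma_0$ by Proposition 6. So $\xi_t\in S$. ∎

**Proof of the theorem.** Write $\mathbf X=\Lambda(\mathbf x,\xi)$ for the paths of Proposition 7, and let $\mathbf P_{\mathbf x}$ be their law under $Q_{\mathfrak u(\mathbf x)}$. This family is Borel and satisfies (a).

For (b), recall that $\xi_t\in G$ for almost every $t$. Substituting (5) into (10) gives (1) when $c=X^i_t$, and gives (2) when $c=0$.

For (c), let $\tau$ be a stopping time. Uniqueness of the continuous labelling gives $\mathbf X_{\tau+\cdot}=\Lambda(\mathbf X_\tau,\xi_{\tau+\cdot})$ on $\{\tau<\infty\}$. The state $\mathbf X_\tau$ is $\mathcal F_\tau$-measurable. By Proposition 6, the conditional law of $\xi_{\tau+\cdot}$ given $\mathcal F_\tau$ is $Q_{\mathfrak u(\mathbf X_\tau)}$. Hence the conditional law of $\mathbf X_{\tau+\cdot}$ is $\mathbf P_{\mathbf X_\tau}$. ∎

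**Remark.** By (8), Proposition 7 also applies to the conditional laws of $P_*$ at time zero. So (1) and (2) also have a common solution whose unlabelled process stays in $S$ and is stationary and reversible with law $\mu$.
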